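\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\oN}{\overline{N}}
\newcommand{\oA}{\overline{A}}
\newcommand{\ou}{\overline{u}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[On the admissibility of mod $p$ Jacquet modules]{On the admissibility of mod $p$ Jacquet modules over local function fields}
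\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a local field of characteristic $p$. For every proper parabolic subgroup of $G$, we construct an admissible mod $p$ representation of $G$ whose Jacquet module is not admissible. This answers a question of Abe, Henniart and Vign\'eras. For $\GL_2$ we show that such a representation cannot be finitely generated.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field with residue field $\F_q$ of characteristic $p$. Let $G$ be the group of $F$-points of a connected reductive group, and let $P=MN$ be a parabolic subgroup. The smooth induction functor $\Ind_P^G$ has a left adjoint, the Jacquet functor
\[
\pi\longmapsto \pi_N:=\pi/\langle nx-x\colon n\in N,\ x\in\pi\rangle .
\]
For complex representations, a classical theorem of Jacquet says that $\pi_N$ is admissible if $\pi$ is. Its proof averages over pro-$p$ groups, which is not possible when the coefficient field $k$ has characteristic $p$.

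Suppose from now on that $k$ has characteristic $p$. When $F$ is a finite extension of $\Q_p$, Emerton \cite{Em2} identifies the Jacquet functor, up to a twist, with the highest derived functor of ordinary parts. Abe, Henniart and Vign\'eras \cite{AHV} prove that the right adjoint of $\Ind_P^G$ preserves admissibility for every $F$, and that the Jacquet functor does so when $F$ has characteristic $0$. They ask whether the latter also holds when $F$ has characteristic $p$; see also \cite{AHHV}. In that case they compute the Jacquet modules of all irreducible admissible representations, and these are admissible. Moreover, Hauseux \cite{Ha} proves that the functor of ordinary parts is then exact on admissible representations. Our main result is that the answer is nevertheless negative, for every group and every proper parabolic subgroup.

\begin{theorem}\label{thm::intro-1}
Assume that $F$ has characteristic $p$ and that $P\neq G$. There exists an admissible $k$-representation $\pi$ of $G$, with trivial central character, such that $\pi_N$ is infinite dimensional and $M$ acts trivially on it. In particular, $\pi_N$ is not admissible.
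\end{theorem}

It is observed in \cite{AHV} that a quotient of an admissible representation of $F^\times$ need not be admissible, because the group of principal units is not topologically finitely generated. We use the same fact. It does not by itself give Theorem \ref{thm::intro-1}: if $\sigma$ is not admissible, then neither is $\Ind_P^G\sigma$. What is needed is an admissible representation of $G$ whose whole Jacquet module is such a quotient.

The theorem has the following consequence, which applies in particular to groups without non-trivial characters, such as $\SL_n(F)$.

\begin{corollary}\label{cor::intro-1}
Assume that $F$ has characteristic $p$ and that $G$ has a proper parabolic subgroup. There exists an admissible $k$-representation of $G$ whose space of $G$-coinvariants is infinite dimensional. Its smooth contragredient is not admissible.
\end{corollary}

For $\GL_2$ we can say what remains true. Let $B=TN$ be the upper triangular Borel subgroup, and let $\Ord_{\overline B}$ be the functor of ordinary parts for the opposite Borel subgroup (see \S\ref{ordinary}).

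\begin{theorem}\label{thm::intro-2}
Assume that $F$ has characteristic $p$. Let $\pi$ be an admissible $k$-representation of $\GL_2(F)$.
\begin{enumerate}
\item There is a natural exact sequence of $T$-representations
\[
\Ord_{\overline B}\pi\longrightarrow\pi_N\longrightarrow\pi_{\SL_2(F)}\longrightarrow0 .
\]
\item If $\pi$ is finitely generated, then $\pi_N$ is finite dimensional.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not know whether the Jacquet module of a finitely generated admissible representation is admissible for general $G$ and $P$. We also do not settle the related question, raised in \cite{AHV} and \cite{AHHV}, of whether irreducible subquotients of admissible representations are admissible.
\end{remark}

We explain the proof of Theorem \ref{thm::intro-1} for $G=\SL_2(F)$, where $F=\F_q(\!(t)\!)$. The group $G$ acts transitively on the compact space
\[
X=(F^2\setminus\{0\})/\F_q^\times t^{\Z},
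\]
which is a torsor over $\mathbb P^1(F)$ under $A=1+t\F_q[\![t]\!]$. Let $\Pi$ be the space of locally constant functions on $X$ modulo constants. Its Jacquet module is the space of locally constant functions on $A$ modulo constants. Every continuous homomorphism $A\to k$ gives an invariant vector there, so $\Pi_N$ is not admissible.

On the other hand, suppose that a function $f$ on $X$ is invariant modulo constants under a compact open subgroup $H$. If $h\in H$ has a fixed point on $X$, then the constant $hf-f$ is zero. Unipotent elements have fixed points, and those in $H$ generate an open subgroup. So $f$ has bounded level, and $\Pi$ is admissible. For general $G$ the unipotent elements need not generate an open subgroup. We then replace the constants by the functions on a compact abelian quotient of $G$, which may be infinite.

The proof of Theorem \ref{thm::intro-2} rests on a lifting lemma for ordinary vectors. It is a form of Hauseux's exactness theorem \cite{Ha} in which the quotient is not assumed admissible.

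In \S\ref{induction} we collect some facts on parabolic induction. In \S\ref{groups} we construct the space $X$ in general and study the elements of $G$ with a fixed point on it. In \S\ref{ordinary} we prove the lifting lemma. The results stated above are proved in \S\ref{main}.

\subsection{Notation}
In the rest of the article $F=\F_q(\!(t)\!)$, $\cO=\F_q[\![t]\!]$, and $k$ is any field of characteristic $p$. All representations are smooth and on $k$-vector spaces. A representation $\pi$ is \emph{admissible} if $\pi^H$ is finite dimensional for every open subgroup $H$. Subrepresentations of admissible representations are admissible.

Algebraic groups over $F$ are written in boldface, and their groups of $F$-points in ordinary type. If $Y$ is a profinite set, $C(Y)$ is the space of locally constant functions $Y\to k$. Cohomology of profinite groups is continuous cohomology.

\section{Parabolic induction and the Jacquet functor}\label{induction}

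Let $\sigma$ be a representation of $M$, viewed as a representation of $P$. Then $\Ind_P^G\sigma$ is the space of locally constant functions $f\colon G\to\sigma$ such that $f(bg)=bf(g)$ for $b\in P$ and $g\in G$, with $G$ acting by right translation. The Jacquet functor is its left adjoint, and so is right exact. The following result of Vign\'eras holds for $F$ of any characteristic.

\begin{theorem}\label{counit}
The functor $\Ind_P^G$ is exact. For every representation $\sigma$ of $M$, evaluation at $1$ induces an isomorphism $(\Ind_P^G\sigma)_N\cong\sigma$.
\end{theorem}
\begin{proof}
See \cite[\S4 and Theorem 5.3]{Vi}.
\end{proof}

\begin{lemma}\label{abelian}
Let $A$ be a profinite abelian group, let $A'$ be a closed subgroup, and put $\oA=A/A'$.
\begin{enumerate}
\item If $L$ is an open subgroup of $\oA$, then $H^1(L,C(\oA))=0$.
\item There is an isomorphism $(C(A)/C(\oA))^A\cong\Hom^{\rm cont}(A',k)$.
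\end{enumerate}
\end{lemma}
\begin{proof}
As a representation of $L$, the space $C(\oA)$ is a finite direct sum of copies of the coinduced module $C(L)$. This gives (1). Since $C(\oA)^A=C(A)^A=k$ and $H^1(A,C(A))=0$, the long exact sequence identifies the left side of (2) with $H^1(A,C(\oA))$. By Shapiro's lemma this is $H^1(A',k)$.
\end{proof}

\section{Group-theoretic arguments}\label{groups}

Assume that $\mathbf P\ne\mathbf G$. Choose a maximal split torus $\mathbf S\subset\mathbf M$ and a minimal parabolic subgroup $\mathbf P_0=Z_{\mathbf G}(\mathbf S)\mathbf U$ contained in $\mathbf P$. Let $\overline{\mathbf U}$ be the opposite unipotent radical. Let $\widetilde{\mathbf G}$ be the simply connected cover of the product of the isotropic almost $F$-simple factors of $\mathbf G$, and let $\iota\colon\widetilde{\mathbf G}\to\mathbf G$ be the natural map. We identify $\mathbf U$ and $\overline{\mathbf U}$ with the corresponding unipotent radicals in $\widetilde{\mathbf G}$.

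The subgroup $G^+:=\iota(\widetilde G)$ is normal in $G$, since conjugation lifts to $\widetilde{\mathbf G}$. The variety $\mathbf P\backslash\mathbf G$ is also a flag variety of $\widetilde{\mathbf G}$, and the $F$-points of a connected reductive group act transitively on the $F$-points of its flag varieties \cite[Th\'eor\`eme 4.13]{BT}. Hence
\begin{equation}\label{PG+}
G=PG^+.
\end{equation}

\subsection{Subgroups generated by unipotent elements}
The next lemma is well known; compare \cite{Ri}. We include a proof which works for every $p$.

\begin{lemma}\label{open}
Let $U_0\subset U$ and $\overline U_0\subset\overline U$ be open subgroups. The subgroup $\Gamma$ of $\widetilde G$ which they generate is open.
\end{lemma}
\begin{proof}
The groups $U_0$ and $\overline U_0$ are Zariski dense in $\mathbf U$ and $\overline{\mathbf U}$. These two groups generate $\widetilde{\mathbf G}$, because every $F$-simple factor of $\widetilde{\mathbf G}$ is isotropic. So $\Gamma$ is Zariski dense, and
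\[
\mathfrak v:=\sum_{\gamma\in\Gamma}\Ad(\gamma)\Lie\mathbf U
\]
is an algebraic subrepresentation of $\Lie\widetilde{\mathbf G}$.

We claim that $\mathfrak v=\Lie\widetilde{\mathbf G}$. This can be checked over $\overline F$, in a Chevalley basis. The space $\Lie\mathbf U$ contains the highest root vector of each simple factor. By Weyl group invariance, $\mathfrak v$ contains all long root vectors. In a factor with two root lengths, choose a long root $\beta$ and a root $\gamma$ such that $\beta+\gamma$ is a short root. Then $\beta-\gamma$ is not a root, so $[e_\gamma,e_\beta]=\pm e_{\beta+\gamma}$. Thus $\mathfrak v$ contains all root vectors, and hence all brackets $[e_\alpha,e_{-\alpha}]$. These brackets span the Lie algebra of the maximal torus, since $\widetilde{\mathbf G}$ is simply connected. This proves the claim.

Choose $\gamma_1,\ldots,\gamma_r\in\Gamma$ with $\sum_i\Ad(\gamma_i)\Lie\mathbf U=\Lie\widetilde{\mathbf G}$. The morphism
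\[
\mathbf U^r\to\widetilde{\mathbf G},\qquad (u_1,\ldots,u_r)\mapsto\gamma_1u_1\gamma_1^{-1}\cdots\gamma_ru_r\gamma_r^{-1},
\]
has surjective differential at the identity. By the implicit function theorem, the image of $U_0^r$ is a neighbourhood of $1$ in $\widetilde G$. This image lies in $\Gamma$.
\end{proof}

\subsection{The space $X$}\label{space}
Let $\delta\colon\mathbf P\to\mathbb G_m$ be the determinant of the adjoint action on $\Lie\mathbf N$. Define $\theta$ as the composite
\[
P\xrightarrow{\ \delta\ }F^\times=t^{\Z}\times\F_q^\times\times(1+t\cO)\longrightarrow1+t\cO,
\]
and put
\[
P':=\ker\theta,\qquad A:=P/P',\qquad X:=P'\backslash G,\qquad G':=P'G^+.
\]
The group $P'$ contains $U$, and hence $N$. It also contains the center of $G$. The group $G$ acts on $X$ on the right, the abelian group $A$ acts on the left, and the two actions commute. We identify $A$ with the closed subset $P'\backslash P$ of $X$.

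\begin{lemma}\label{structure}
\hfill\begin{enumerate}
\item The space $X$ is compact, and $A$ is an abelian pro-$p$ group.
\item The set $G'$ is a closed normal subgroup of $G$, and the natural map $A\to\oA:=G/G'$ is surjective.
\item If $A'$ is the kernel of $A\to\oA$, then $\Hom^{\rm cont}(A',k)$ is infinite dimensional.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Lambda=\{\lambda(t)\colon\lambda\in X_*(\mathbf S)\}$. The quotients $P_0\backslash G$, $Z_G(S)/S$ and $S/\Lambda$ are compact, so $\Lambda U$ is cocompact in $G$. Since $\delta(\Lambda)\subset t^{\Z}$, we have $\Lambda U\subset P'$. Hence $X$ and $A$ are compact, and $\theta$ identifies $A$ with a closed subgroup of $1+t\cO$. This proves (1).

The same argument applied to $\widetilde G$ shows that $\iota^{-1}(P')$ is cocompact in $\widetilde G$. So the $\widetilde G$-orbit of the base point of $X$ is compact, and its preimage $G'$ in $G$ is closed. As $G^+$ is normal, $G'$ is a subgroup. It is normalized by $P$ and contains $G^+$, so (2) follows from (\ref{PG+}).

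Let $\lambda$ be an $F$-rational cocharacter of $\widetilde{\mathbf G}$ such that $\iota\circ\lambda$ takes values in $\mathbf S$ and pairs positively with the roots in $\mathbf U$. Since $\mathbf N\ne1$, the integer $m=\langle\delta,\iota\circ\lambda\rangle$ is positive. Then $\theta(A')$ contains the group of $m$-th powers in $1+t\cO$. Now $1+t\cO$ is a product of infinitely many copies of $\Z_p$, and so is its subgroup of $m$-th powers. Therefore $A'$ is not a finitely generated $\Z_p$-module. By the topological Nakayama lemma $A'/(A')^p$ is infinite, which gives (3).
\end{proof}

\begin{proposition}\label{fixed}
Let $H$ be a compact open subgroup of $G$. Let $H'$ be the subgroup generated by the elements of $H$ which have a fixed point on $X$. Then there is an open subgroup $L$ of $H$ such that $L\cap G'\subset H'$.
\end{proposition}
\begin{proof}
Every element of a conjugate of $P'$ has a fixed point on $X$. Since $U\subset P'$ and $\overline U$ is conjugate to $U$, the group $H'$ contains $H\cap P'$, $H\cap U$ and $H\cap\overline U$. By Lemma \ref{open}, it contains $(H\cap P')\iota(\Gamma)$ for an open subgroup $\Gamma$ of $\widetilde G$.

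The $\sigma$-compact locally compact group $P'\times\widetilde G$ acts transitively on $G'$ by left and right translation. The space $G'$ is locally compact by Lemma \ref{structure}(2). By the Baire category theorem the orbit map $P'\times\widetilde G\to G'$ is open. Hence $(H\cap P')\iota(\Gamma)$ is a neighbourhood of $1$ in $G'$, and it contains $L\cap G'$ for every sufficiently small open subgroup $L$ of $H$.
\end{proof}

\subsection{An admissible quotient}
Let $\rho\colon X\to\oA$ be the natural $G$-equivariant surjection. We regard $C(\oA)$ as a subrepresentation of $C(X)$ by pulling back along $\rho$, and set
\[
\Pi:=C(X)/C(\oA).
\]

\begin{proposition}\label{admissible}
The representation $\Pi$ of $G$ is admissible.
\end{proposition}
\begin{proof}
Let $H$ be a compact open subgroup of $G$, and let $H'$ and $L$ be as in Proposition \ref{fixed}. Suppose that the class of $f\in C(X)$ lies in $\Pi^H$. Then $c_h:=hf-f$ defines a continuous $1$-cocycle $H\to C(\oA)$, and
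\[
f(xh)-f(x)=c_h(\rho(x))\qquad\text{for all }x\in X,\ h\in H.
\]
If $h\in H$ fixes a point $x_0\in X$, then it fixes every point of $Ax_0$. By Lemma \ref{structure}(2) we have $\rho(Ax_0)=\oA$, so $c_h=0$. It follows that $f$ is fixed by $H'$, and hence by $L\cap G'$.

The restriction of $c$ to $L$ therefore factors through $L/(L\cap G')$, which is an open subgroup of $\oA$. By Lemma \ref{abelian}(1), there is $f_0\in C(\oA)$ such that $f-f_0$ is fixed by $L$. As $L$ does not depend on $f$, we conclude that $\Pi^H$ is contained in the image of $C(X)^L$. The $L$-orbits on $X$ are open and $X$ is compact, so $C(X)^L$ is finite dimensional.
\end{proof}

\section{Ordinary parts for $\GL_2(F)$}\label{ordinary}

In this section $G=\GL_2(F)$, and $B=TN$ is the upper triangular Borel subgroup. Put
\[
\ou(y)=\begin{pmatrix}1&0\\y&1\end{pmatrix},\qquad
z=\begin{pmatrix}1&0\\0&t\end{pmatrix},\qquad
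w=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
so that $z\ou(y)z^{-1}=\ou(ty)$. Write $\oN=\ou(F)$ and $\oN_i=\ou(t^i\cO)$. For $i\le j$ we define
\[
D_{i,j}:=\ou(\F_qt^i+\cdots+\F_qt^{j-1}),\qquad \nu_{i,j}:=\sum_{d\in D_{i,j}}d\in k[\oN].
\]
Because $F$ has characteristic $p$, the finite set $D_{i,j}$ is a subgroup, and $\oN_i=D_{i,j}\times\oN_j$. We have $\nu_{i,j}\nu_{j,l}=\nu_{i,l}$ and $z\nu_{i,j}=\nu_{i+1,j+1}z$.

\subsection{The Hecke operator}
For a representation $\pi$ of $G$, let $\Phi=\nu_{0,1}z$, acting on $\pi^{\oN_0}$. It commutes with $T(\cO)$ and with the center of $G$, and
\begin{equation}\label{power}
\Phi^a=\nu_{0,a}z^a=z^a\nu_{-a,0}\qquad(a\ge0).
\end{equation}
The space $\pi^{\oN_0}$ is the union of the spaces $\pi^{H_m}$ for $m\ge1$, where
\[
H_m=\begin{pmatrix}1+t^m\cO&t^m\cO\\ \cO&1+t^m\cO\end{pmatrix}.
\]
The group $D_{0,1}$ is a set of representatives for $H_m/(H_m\cap zH_mz^{-1})$, so $\Phi$ preserves $\pi^{H_m}$.

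Suppose that $\pi$ is admissible. Then $\Phi$ is locally finite. Hence $\pi^{\oN_0}$ is the direct sum of a subspace on which $\Phi$ is locally nilpotent and a subspace $\pi^{\ord}$ on which $\Phi$ is bijective. We let $T$ act on $\pi^{\ord}$ by keeping the actions of $T(\cO)$ and of the center, and letting $z$ act by $\Phi$. This is the representation $\Ord_{\overline B}\pi$ of \cite{Em1} and \cite{Vi}. It is a union of finite dimensional $T$-stable subspaces.

\begin{lemma}\label{support}
Let $\sigma$ be a representation of $T$ and let $f\in(\Ind_B^G\sigma)^{\oN_0}$.
\begin{enumerate}
\item If $f$ is supported in $B\oN_0$, then so is $\Phi f$, and $(\Phi f)(1)=zf(1)$.
\item In general, $\Phi^af$ is supported in $B\oN_0$ for all large $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the decomposition $G=B\oN\sqcup Bw$. Let $a\ge1$. Since $w\oN w^{-1}=N$, we have $(\Phi^af)(w)=q^af(wz^a)=0$. On the other cell,
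\begin{equation}\label{sum}
(\Phi^af)(\ou(y))=z^a\sum_{x}f\big(\ou(t^{-a}(y+x))\big),
\end{equation}
where $x$ runs over the polynomials in $\F_q[t]$ of degree less than $a$. The case $a=1$ gives (1).

For $y\neq0$ we have
\[
\ou(y)=\begin{pmatrix}-y^{-1}&1\\0&y\end{pmatrix}w\begin{pmatrix}1&y^{-1}\\0&1\end{pmatrix}.
\]
Since $f$ and $\sigma$ are smooth, there is $m\ge1$ such that, for $y$ of valuation at most $-m$, the vector $f(\ou(y))$ depends only on the coset $y(1+t^m\cO)$. Let $a\ge m$ and $y\notin\cO$. Then the summand in (\ref{sum}) does not change when an element of $\F_qt^{a-1}$ is added to $x$. So the sum is zero, which proves (2).
\end{proof}

\subsection{A lifting lemma}
For admissible $\tau$, the following lemma expresses the exactness of ordinary parts, which is due to Hauseux \cite{Ha}. We need it for arbitrary quotients, and give a direct proof.

\begin{lemma}\label{lifting}
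Let $\pi\to\tau$ be a surjection of $G$-representations, with $\pi$ admissible. For every $y\in\tau^{\oN_0}$ there is $a\ge0$ such that $\Phi^ay$ lies in the image of $\pi^{\ord}$.
\end{lemma}
\begin{proof}
Let $\pi'$ be the kernel, which is admissible. Choose a lift $x\in\pi$ of $y$, and $m\ge1$ such that $\oN_m$ fixes $x$. Put $D=D_{0,m}$ and consider the $k[D]$-module
\[
V:=\varinjlim_{a\ge0}\,(\pi')^{D_{-a,0}\oN_m},
\]
where the transition map from stage $a$ to stage $a+1$ is $\nu_{-a-1,-a}$. Since $D$ is finite, $V^D=\varinjlim_a(\pi')^{\oN_{-a}}$.

We claim that $V^D=\nu_{0,m}V$. Let $v\in(\pi')^{\oN_{-a}}$, so that $z^av\in(\pi')^{\oN_0}$. Choose $b\ge0$ with $\Phi^b(z^av)\in(\pi')^{\ord}$. Then
\[
\Phi^b(z^av)=\Phi^{a+b+m}v'
\]
for some $v'\in(\pi')^{\ord}$. Applying $z^{-a-b}$ and using (\ref{power}), we obtain
\[
\nu_{-a-b,-a}\,v=\nu_{-a-b,0}\,\nu_{0,m}\,z^mv'.
\]
As $z^mv'\in(\pi')^{\oN_m}$, this says that the class of $v$ in $V$ is $\nu_{0,m}$ times the class of $z^mv'$. The claim follows.

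Thus the Tate cohomology group $\widehat H^0(D,V)$ vanishes. A module over a finite $p$-group which is killed by $p$ and has one vanishing Tate cohomology group is cohomologically trivial \cite[Chapter IX, Theorem 5]{Se}. So $H^1(D,V)=0$.

Since $y$ is fixed by $D$, the map $d\mapsto(d-1)x$ is a cocycle with values in $(\pi')^{\oN_m}$. It becomes a coboundary in $V$. Hence there are $a\ge0$ and $x'\in(\pi')^{D_{-a,0}\oN_m}$ such that $\nu_{-a,0}x-x'$ is fixed by $D$. This vector is also fixed by $D_{-a,0}$ and $\oN_m$, and therefore by $\oN_{-a}$. It follows that $z^a(\nu_{-a,0}x-x')$ lies in $\pi^{\oN_0}$, and by (\ref{power}) it lifts $\Phi^ay$. A further power of $\Phi$ moves it into $\pi^{\ord}$.
\end{proof}

\section{Main results}\label{main}

\begin{proof}[Proof of Theorem \ref{thm::intro-1}]
We use the notation of \S\ref{space}. Let $P$ act on $C(A)$ by translation. The map sending $f$ to $g\mapsto(a\mapsto f(ag))$ is an isomorphism
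\[
C(X)\cong\Ind_P^GC(A).
\]
Under it, evaluation at $1$ becomes restriction of functions from $X$ to $A$.

Put $V=(C(A)/C(\oA))^A$, and let $\sigma\subset C(A)$ be the preimage of $V$. By Lemma \ref{abelian}(2) and Lemma \ref{structure}(3), the space $V$ is infinite dimensional. The group $M$ acts on it through $A$, hence trivially. Inside $C(X)$ we have
\[
C(\oA)\subset\Ind_P^GC(\oA)\subset\Ind_P^G\sigma .
\]
Define
\[
\pi:=(\Ind_P^G\sigma)/C(\oA).
\]
This is a subrepresentation of $\Pi$, so it is admissible by Proposition \ref{admissible}. The center of $G$ acts trivially on $X$, and hence on $\pi$.

Evaluation at $1$ maps the subspace $C(\oA)$ of $C(X)$ onto the subspace $C(\oA)$ of $C(A)$. By Theorem \ref{counit} and the right exactness of the Jacquet functor,
\[
\pi_N\cong\sigma/C(\oA)=V.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor::intro-1}]
We keep the notation of the previous proof. Since $\Ind_P^G$ is exact, $\pi$ surjects onto $\Ind_P^GV$. The constant functions form a subrepresentation of $\Ind_P^GV$, isomorphic to $V$, on which $G$ acts trivially. Its preimage $E\subset\pi$ is admissible and surjects onto $V$. The dual space of $V$ then embeds in the space of $G$-fixed vectors of the smooth contragredient of $E$.
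\end{proof}

\begin{remark}
For $G=\SL_2(F)$, the representation $E$ is an extension of the trivial representation $\Hom^{\rm cont}(1+t\cO,k)$ by the Steinberg representation. Each additive character gives a mod $p$ analogue of the extensions which Breuil \cite{Br} attaches to $\mathcal L$-invariants. Proposition \ref{admissible} shows that infinitely many of them can be amalgamated without losing admissibility.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm::intro-2}]
Write $[x]$ for the class of $x\in\pi$ in $\pi_N$. Define $f_x\in\Ind_B^G\pi_N$ by $f_x(g)=[gx]$. The map $x\mapsto f_x$ is $G$-equivariant.

Every $x\in\pi^{\ord}$ lies in a finite dimensional subspace on which $\Phi$ is bijective. So Lemma \ref{support} shows that $f_x$ is supported in $B\oN_0$ and that $[\Phi x]=z[x]$. Hence $x\mapsto[x]$ defines a $T$-equivariant map $\Ord_{\overline B}\pi\to\pi_N$. Its composite with $\pi_N\to\pi_{\SL_2(F)}$ is zero, because $\Phi$ acts on $\pi_{\SL_2(F)}$ as $qz=0$.

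Let $\sigma'$ be the cokernel of $\Ord_{\overline B}\pi\to\pi_N$, and let $\tau$ be the image of $\pi$ in $\Ind_B^G\sigma'$. The image of $x\in\pi^{\ord}$ in $\tau$ is $\oN_0$-invariant, is supported in $B\oN_0$, and vanishes at $1$. So it is zero. By Lemma \ref{lifting}, the operator $\Phi$ is locally nilpotent on $\tau^{\oN_0}$.

We claim that every $f\in\tau$ with $f(w)=0$ is zero. Suppose that $f\ne0$. As $f$ vanishes on a neighbourhood of $Bw$, it is supported in $B\oN_j$ for some $j$. After translating by $z^{-j}$ we may take $j=0$. Since $\oN_0$ is a pro-$p$ group, $k[\oN_0]f$ contains a nonzero $\oN_0$-invariant vector $f'$. This function is supported in $B\oN_0$, so $f'(1)\ne0$. By Lemma \ref{support}(1), we have $(\Phi^af')(1)=z^af'(1)\ne0$ for all $a$. This contradicts local nilpotence, and proves the claim.

For $f\in\tau$ and $n\in\oN$, the function $nf-f$ vanishes at $w$. By the claim, $\oN$ acts trivially on $\tau$. The conjugates of $\oN$ generate $\SL_2(F)$, so this group acts trivially on $\tau$ as well. The projection $\pi\to\sigma'$ factors through $\tau$, and therefore through $\pi_{\SL_2(F)}$. This proves (1).

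Now let $\pi$ be finitely generated. By the Iwasawa decomposition $\pi_N$ is finitely generated over $T$. So it is a finitely generated module over the noetherian ring $k[T/T_1]$, for some open subgroup $T_1$ of $T(\cO)$. The image of $\Ord_{\overline B}\pi$ in $\pi_N$ is then finitely generated. It is also a union of finite dimensional $T$-stable subspaces, so it is finite dimensional.

Finally, $\pi_{\SL_2(F)}$ is a finitely generated smooth representation of $F^\times$, via the determinant. The center of $G$ acts locally finitely on $\pi$ by admissibility, so $t^2$ acts locally finitely on $\pi_{\SL_2(F)}$. As $F^\times/t^{2\Z}$ is compact, $\pi_{\SL_2(F)}$ is finite dimensional. Part (2) now follows from (1).
\end{proof}

\end{document}
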